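\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{pf}{\par\noindent{\it Proof:} }{\hfill$\Box$\par\medskip}

\newcommand{\M}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\N}{\mathrm N}
\newcommand{\Fr}{\mathrm{Fr}}

\begin{document}
\title{Residue fields of models of bounded arithmetic: The reciprocity laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \cite{DM} D'Aquino and Macintyre analyzed the rings $\M/p^k\M$ for models $\M$ of Peano Arithmetic, and in \cite{DMforms} they set out to prove quadratic reciprocity in the much weaker theory $I\Delta_0+\Omega_1$. Here we prove quadratic reciprocity, with both supplementary laws, in $I\Delta_0+\Omega_1$. In the same theory we prove Hilbert's $n$th power reciprocity law for each number field containing the $n$th roots of unity, and Artin's reciprocity law for each abelian extension of number fields. The only axioms needed are bounded induction and the weak pigeonhole principle.
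\end{abstract}

\section{Introduction}

\subsection{}
We are concerned with a long-standing question about weak arithmetic:

\smallskip
If $\M$ is a model of $I\Delta_0+\Omega_1$, and $p$ and $q$ are odd primes of $\M$, do the fields $\M/p\M$ and $\M/q\M$ obey the law of quadratic reciprocity?
\smallskip

Here $I\Delta_0$ is induction for bounded formulas, and $\Omega_1$ says that $x^{\log x}$ is total. Buss's theory $S_2$ is a conservative extension of $I\Delta_0+\Omega_1$.

For models of Peano Arithmetic the residue rings are well understood. By \cite{Mac} and \cite{DM}, the theory of $\M/p^k\M$ is determined by the Presburger type of $k$ and by the set of polynomials over $\mathbb Z$ having a root modulo $p$. Reciprocity laws tie this set to the number $p$, and tie the residue fields at different primes to one another. In Peano Arithmetic their usual proofs apply. In $I\Delta_0+\Omega_1$ one does not know how to count definable sets, even modulo $2$, or how to prove Fermat's little theorem. So Euler's criterion and the Frobenius map are not available.

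Berarducci and Intrigila \cite{BI} derived the multiplicativity of the Legendre symbol from the weak pigeonhole principle, and they derived the supplementary laws from additional equipartition axioms. Cornaros \cite{Cor} proved quadratic reciprocity using induction for Grzegorczyk's class $\mathcal E^2$. D'Aquino and Macintyre worked out the Galois theory of $\M/p\M$ over $I\Delta_0+\Omega_1$ in \cite{DMfields}. In \cite{DMforms} they developed binary quadratic forms there, with Gauss's second proof as the goal. Bovenzi and D'Aquino \cite{BoD} obtained Legendre's theorem on ternary forms.

The closest result to ours is due to Je\v r\'abek \cite{Jer}, who proved quadratic reciprocity in $I\Delta_0$ extended by a counting principle modulo $2$. That principle is not known to hold in $I\Delta_0+\Omega_1$, and its relativized form does not follow even from the full pigeonhole principle \cite{Ajt}. As far as we know, it has remained open whether $I\Delta_0+\Omega_1$ proves that $-1$ is a square modulo every prime $p\equiv1\pmod 4$.

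We show that the answer to the question is yes, and that the higher reciprocity laws hold as well.

\subsection{}
Let $T$ be $I\Delta_0$ together with the {\it weak pigeonhole principle}: for $a>0$, no bounded formula defines an injection of $[0,2a)$ into $[0,a)$. Paris, Wilkie and Woods \cite{PWW} showed that $I\Delta_0+\Omega_1$ proves $T$. Our results hold in every model $\M$ of $T$, and they come in three stages.

\medskip
\noindent{\bf Stage 1.} Small nonresidues. An element which is not an $\ell$th power fails to be a nonzero $\ell$th power modulo some small prime (Theorem \ref{gauss}).

\medskip
\noindent{\bf Stage 2.} Hilbert's law. For each number field containing the $n$th roots of unity, the $n$th power residue symbol extends definably to the nonstandard primes. It detects $n$th powers, and the product formula $\prod_v(a,b)_v=1$ holds for all nonzero $a,b$, standard or not (Theorem \ref{hilbert}). So $T$ proves quadratic reciprocity, the supplementary laws, and Fermat's theorem on sums of two squares (Corollary \ref{qr}).

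\medskip
\noindent{\bf Stage 3.} Artin's law. In an abelian extension of number fields, each nonstandard prime has a canonical Frobenius element. It generates the decomposition group and satisfies Artin reciprocity (Theorem \ref{artin}). Consequently $T$ proves every true law relating congruence conditions on $p$ to the solvability of given polynomials modulo $p$ (Corollary \ref{complete}).

\medskip
Stage 2 follows Gauss's {\it first} proof \cite[Arts.\ 125--145]{Gauss}, an induction on primes. We use it in the form given by Tate \cite[\S11]{Mil}, with the method of Bass and Tate \cite{BT} for number fields. The obstacle is the auxiliary prime of \cite[Art.\ 129]{Gauss}, which Gauss finds by means of exponentially large products. Stage 1 replaces that step. It belongs to the family of Chebyshev arguments for nonsplit primes (compare \cite{VV}), and the idea of turning such an argument into an injection is due to Woods (see \cite{PWW}). Our injection uses a binary form on a long thin box, and gains the constant factor that the weak pigeonhole principle requires.

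Classical class field theory is applied only to standard number fields, from outside $\M$. We refer to \cite{Neu} for it.

\section{Algebraic properties of number rings over $\M$}

\subsection{Counting in $\M$}
Fix a nonstandard model $\M$ of $T$, viewed as an ordered ring. {\it Definable} means definable by a bounded formula with parameters, and definable functions are polynomially bounded. Definable choices are made by taking least codes. We write $\log x$ for $\lfloor\log_2x\rfloor$. We write $X\ll Y$ if $X\le CY$ for a standard constant $C$, and $X\asymp Y$ if $X\ll Y\ll X$.

We use the following facts about $I\Delta_0$. See \cite[Chapter V]{HP} for a) and b), and \cite{BD} for c).
\begin{enumerate}
\item[a)] $\M$ is a B\'ezout domain in which every element $>1$ has a prime factor. The graph of exponentiation and the valuations $v_p(x)$ are definable, with their usual properties.
\item[b)] Sequences have a definable coding in which appending $x$ multiplies the code by at most $(x+2)^C$, with $C$ standard.
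\item[c)] If $f$ is definable then so is the relation $z=\prod_{i\le y}f(i)$, and it satisfies the recursion equations.
\end{enumerate}
Let $e$ be definable, with $0\le e(p)\ll v_p(x)\log p$. Applying c) to $2^{e(p)}$, we get the sum $\sum_{p\mid x}e(p)$ and its partial sums. These give a definable enumeration of $\{(p,i):p\mid x,\ 0\le i<e(p)\}$. They also let us multiply a definable family of elements of a standard finite abelian group, indexed by the primes dividing $x$. All sums and products over primes below are understood in this way.

Put $[t]=\{0,\dots,t-1\}$. Write $X\preceq Y$ if there is a definable injection of $X$ into $Y$. We abbreviate $X\preceq[\lfloor t\rfloor]$ by $|X|\le t$, and $[\lceil t\rceil]\preceq X$ by $|X|\ge t$.

\begin{lemma}\label{wphp}
Let $t>0$ be nonstandard and let $\eta>0$ be a standard rational. No set $X$ has both $|X|\le t$ and $|X|\ge(1+\eta)t$.
\end{lemma}
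\begin{pf}
Take a standard integer $m>1/\eta$, and put $z=\lceil t/m\rceil$. Such a set would give $[(m+1)z]\preceq[mz]$, and hence $[(m+i+1)z]\preceq[(m+i)z]$ for each $i<m$. Composing these $m$ maps gives $[2mz]\preceq[mz]$.
\end{pf}

A {\it lattice} in $\M^D$, with $D$ standard, is a finitely generated submodule of rank $D$. It is free by a). Its {\it index} is the absolute value of the determinant of a basis.

\begin{lemma}\label{hermite}
There is a standard rational $c_D>0$ with the following property. If $\Lambda\subseteq\M^D$ is a lattice of index $I$, and $H_1,\dots,H_D\in\M$ are positive, then
\[
\bigl|\{x\in\Lambda\setminus\{0\}: |x_i|<H_i\text{ for all }i\}\bigr|\ \ge\ \lfloor c_DH_1\cdots H_D/I\rfloor .
\]
The injection is definable uniformly in the data.
\end{lemma}
\begin{pf}
Put $|x|^2=\sum(x_i/H_i)^2$, with square roots taken in a real closure. Hermite's reduction works in $\M$, as follows. A shortest nonzero vector $b_1$ exists by bounded induction, and it is part of a basis by a). Project orthogonally to $b_1$ and use external induction on $D$. Each vector $b_i'$ of the resulting basis has a lift $b_i$ with
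\[
|b_i|^2\le|b_i'|^2+|b_1|^2/4\le|b_i'|^2+|b_i|^2/4 .
\]
So $\Lambda$ has a basis with $\prod|b_i|\le(4/3)^{D(D-1)/4}I/\prod H_i$. Such bases are polynomially bounded, and we choose the least.

The vectors $\sum m_ib_i$ with $|m_i|<1/(D|b_i|)$ lie in the box. Each $m_i$ ranges over an interval with at least $1/(D|b_i|)$ elements. So we have enumerated $P\ge1$ vectors, where $P\gg\prod H_i/I$. Of these, $P-1\ge\lfloor P/2\rfloor$ are nonzero.
\end{pf}

\subsection{Primes}
Let $F$ be a standard number field of degree $d$, with ring of integers $\OO$. Put
\[
R=\OO\otimes_{\mathbb Z}\M,\qquad F_\M=F\otimes_{\mathbb Q}\mathrm{Frac}(\M).
\]
The ring $\M$ is integrally closed, and its algebraic elements are standard. So $\mathbb Q$ is algebraically closed in $\mathrm{Frac}(\M)$, and $F_\M$ is a field.

An integral basis identifies $R$ with $\M^d$. Let $\|x\|$ be the largest absolute value of a coordinate of $x$, and let $\N x$ be the absolute value of its norm. There are $d$ embeddings $\sigma$ of $F_\M$, over $\mathrm{Frac}(\M)$, into the complexification of a real closure of $\mathrm{Frac}(\M)$. We have $\|x\|\asymp\max|\sigma x|$ and $\N x=\prod|\sigma x|$. For the rest of this section implied constants depend only on $F$ and the basis.

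A {\it prime} of $R$ is a maximal ideal $\p$ containing a prime $p$ of $\M$. It is given by a subspace of the $d$-dimensional algebra $R/pR$ over $\M/p\M$. So primes have definable codes, polynomially bounded in $p$. If $k_\p=R/\p$ has degree $f$ over $\M/p\M$, put $\N\p=p^f$. Then $k_\p$ is in definable bijection with $[\N\p]$. The primes over standard $p$ correspond to the primes of $\OO$, and we call them {\it standard}.

Let $V$ be the Henselization of the valuation ring $\M_{(p)}$. If $p$ is nonstandard, it does not divide the discriminant of $F$, so $\OO\otimes V$ is a product of unramified extensions of $V$. If $p$ is standard, $\OO\otimes V$ is a product of Eisenstein extensions of unramified extensions, as over $\mathbb Z_p$. In both cases the factors are valuation rings. It follows that the $R_\p$ are the valuation rings of the extensions of $v_p$ to $F_\M$, and that $R=\bigcap_\p R_\p$. With $v_\p$ normalized to have least positive value $1$, we also get
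\begin{equation}\label{norm}
\N x=\prod_\p\N\p^{\,v_\p(x)}\qquad(0\ne x\in R),
\end{equation}
and the usual formula for the valuations of a relative norm. The $v_\p$ are uniformly definable: if $e=v_\p(p)$, then $v_\p(x)\ge k$ if and only if $x^ey\in p^kR$ for some $y\notin\p$, and $y$ can be reduced modulo $p^k$.

A {\it prime power} is an ideal $\fa=\p^k=\{x\in R:v_\p(x)\ge k\}$, where $\p$ is unramified, $k\ge1$, and $\N\fa=\N\p^k$ exists in $\M$. Hensel's lemma, proved for Peano Arithmetic in \cite[Theorem 2.1]{DM}, needs only bounded induction if one lifts one power of $p$ at a time. Thus idempotents lift from $R/pR$ to $R/p^kR$, and simple roots lift uniquely from $k_\p$ to $R/\fa$. In particular $R/\fa$ is a direct factor of $R/p^kR$, so it is free of rank $f$ over the local ring $\M/p^k\M$. Hence $\fa\subseteq R$ is a lattice of index $\N\fa$. So is $\{(x,y)\in R^2:x\equiv ry\bmod\fa\}$, for each $r\in R$.

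\begin{lemma}\label{small}
Let $\fa$ be a prime power.
\begin{enumerate}
\item The least value of $\|g\|$ for $0\ne g\in\fa$ is $\asymp\N\fa^{1/d}$.
\item Each class modulo $\fa$ contains some $\rho$ with $\|\rho\|\ll\N\fa^{1/d}$.
\item If $\N\p$ exceeds a standard constant, each element of $k_\p^\times$ has the form $a/b$ with $a,b\in R\setminus\p$ and $\|a\|,\|b\|\ll\N\p^{1/(2d)}$.
\end{enumerate}
\end{lemma}
\begin{pf}
1. The upper bound comes from Lemma \ref{hermite}. The lower bound holds because $\N\fa$ divides $\N g$.

2. With $g$ as in 1, reduce $z$ modulo $gR$ by rounding the coordinates of $z/g$.

3. Given $r\notin\p$, Lemma \ref{hermite} gives $(a,b)\ne(0,0)$ of the required size with $a\equiv rb\bmod\p$. If one of $a,b$ lies in $\p$ then both do, and then both are zero by 1.
\end{pf}

For squares modulo $p$ the next lemma is in \cite{BI}.

\begin{lemma}\label{cyclic}
Let $n>1$ be a standard power of a prime $\ell$. Suppose that $\mu_n\subseteq F$ and $\ell\notin\p$. Then $k_\p^\times/k_\p^{\times n}$ is cyclic of order $n$, and is generated by any element which is not an $\ell$th power.
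\end{lemma}
\begin{pf}
Write $k=k_\p$. A choice of $\ell$th roots gives a definable bijection between $k^\times$ and $[\ell]\times k^{\times\ell}$. If the index of $k^{\times\ell}$ were $1$, or at least $\ell^2$, we would get $[\ell]\times k^\times\preceq k^\times$. So the index is $\ell$.

If $t\notin k^{\times\ell}$ then $k^\times=\langle t\rangle k^{\times\ell}$, and by iteration $k^\times=\langle t\rangle k^{\times n}$. If $t^{n/\ell}=z^n$ then $t/z^\ell\in\mu_{n/\ell}=\mu_n^\ell$, which is impossible. So the class of $t$ has order $n$.
\end{pf}

\subsection{Generators}
For unramified $\p$, choose definably a nonzero $g_\p\in\p$ with $\|g_\p\|$ least. By Lemma \ref{small}, the integer $\N g_\p/\N\p$ is at most a standard constant $C_0$, and $|\sigma g_\p|\asymp\N\p^{1/d}$ for every $\sigma$.

From now on $S$ consists of the archimedean places of $F$ and the primes over the rational primes $\le s$. Here $s\ge C_0$ is standard, and is large enough in terms of $F$ and of the other standard data under discussion. In particular $S$ contains the ramified primes, and the ring $\OO_S$ of standard $S$-integers is principal. For $\p\notin S$ we have $v_\p(g_\p)=1$, and $g_\p$ has no other prime factor outside $S$.

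Let $E=\OO_S^\times$, and fix a finite set $E_0\subseteq\OO$ of generators of $E$. For a definable set $\mathcal P$ of primes outside $S$, put
\[
U_{\mathcal P}=\{x\in F_\M^\times: v_\q(x)=0\text{ for all }\q\notin S\cup\mathcal P\}.
\]

\begin{lemma}\label{gen}
A definable subgroup $\Gamma$ of $U_{\mathcal P}$ which contains $E_0$ and all $g_\p$ with $\p\in\mathcal P$ is equal to $U_{\mathcal P}$.
\end{lemma}
\begin{pf}
Otherwise choose $a,b\in R$ with $a/b\in U_{\mathcal P}\setminus\Gamma$ and $\|a\|+\|b\|$ least.

Suppose that $\q\notin S$ divides $a$. Put $m_0=C_0!$, which lies in $E$. Comparing valuations shows that $m_0a/g_\q\in R$. Also $\|m_0a/g_\q\|\ll\|a\|\N\q^{-1/d}$, so $\|m_0a/g_\q\|<\|a\|$, since $s$ is large. If $\q\in\mathcal P$, replace $a$ by $m_0a/g_\q$. If not, $\q$ also divides $b$, and we make the replacement in both $a$ and $b$. Either way minimality is contradicted. So $a$ has no prime factor outside $S$.

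Now suppose that $\|a\|$ is nonstandard. If $\N a$ is nonstandard, then $v_w(a)$ is nonstandard for some finite $w\in S$. If $\N a$ is standard, then $|a|_w\le1$ for some archimedean $w$. By the classical $S$-unit theorem there is $u\in E$ with $|u|_v<1$ for all $v\in S\setminus\{w\}$. In both cases $u^ja\in R$ and $\|u^ja\|<\|a\|$ for a large standard $j$. This again contradicts minimality.

So $a$ is standard, and $a\in E$. In the same way $b\in E$, and thus $a/b\in\Gamma$.
\end{pf}

\section{Small nonresidues}

\begin{thm}\label{gauss}
Let $\ell$ be a standard prime with $\mu_\ell\subseteq F$. Let $Q>0$ be nonstandard, and let $\gamma\in R$ satisfy $\|\gamma\|\ll Q^{1/d}$. If $\gamma$ is a nonzero $\ell$th power in $k_\q$ for every $\q\notin S$ with $\N\q<Q$, then $\gamma$ is an $\ell$th power in $F_\M$.
\end{thm}

The idea is that the values of $x^\ell-\gamma y^\ell$ on a box would otherwise have too many prime factors. The primes whose residue classes are all covered by the range of $x$ already account for almost the whole size of these values. Larger primes add a fixed positive proportion.

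\medskip
\begin{pf}
Suppose that $\gamma$ is not an $\ell$th power. Then $f(x,y)=x^\ell-\gamma y^\ell$ vanishes on $R^2$ only at $(0,0)$.

In this proof $\fa=\q^k$ always denotes a prime power with $\q\notin S$ and $\N\q<Q$, and $w(\q)=\log\N\q$. Number the $\ell$ roots of $X^\ell-\gamma$ in $k_\q$ definably. Let $r_{\fa,j}$, for $j\in[\ell]$, be their lifts to $R/\fa$. Put
\[
\Lambda_{\fa,j}=\{(x,y)\in R^2:x\equiv r_{\fa,j}\,y\bmod\fa\}.
\]

\noindent{\bf The parameters.} Let $B(t)=[-t,t)^d\subseteq R$. For $H\ge1$ put
\[
A=H^5,\qquad\Omega=B(A)\times B(H),\qquad Z=(4AH)^d .
\]
Thus $\Omega$ has $Z$ elements. Define two maps from $\Omega$ to $R$ by
\[
\lambda_5(a,y)=a+C_1A,\qquad\lambda_6(a,y)=a+2Ay+C_1AH.
\]
The map $\lambda_6$ is injective. We take the standard integer $C_1$ so large that $|\sigma\lambda_\nu|\asymp H^\nu$ on $\Omega$, for all $\sigma$ and for $\nu=5,6$. Then
\begin{equation}\label{lambda}
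C_2^{-1}H^{\nu d}\le\N\lambda_\nu(a,y)\le C_2H^{\nu d}.
\end{equation}
The constants $C_1$ and $C_2$ depend only on $F$ and the basis. In Case 2 below we shall meet a standard integer $K\ge1$ which also depends only on these. Choose $\varepsilon$, the reciprocal of a standard integer, with
\begin{equation}\label{eps}
(5K+1)(1-\varepsilon)^2>5K(1+\varepsilon)^{d+1}.
\end{equation}
By Lemma \ref{small} there is a standard rational $\delta$, with $0<\delta\le\min(1,c_{2d})$, such that whenever $\N\fa\le\delta A^d$ each class modulo $\fa$ contains some $\rho$ with $\|\rho\|\le\varepsilon A$.

Next choose a standard integer $W$ and a set $\mathcal C\subseteq\OO/W\OO$ of density greater than $1-\varepsilon$, such that:
\begin{enumerate}
\item[i)] $\varepsilon W$ is an integer, and every prime $\q\nmid W$ is outside $S$ and has $w(\q)\ge1/\varepsilon$;
\item[ii)] if $z\in R$ has residue in $\mathcal C$, then $C_2/\delta\le\prod_{\q\mid W}\N\q^{v_\q(z)}\le W^d$.
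\end{enumerate}
For this take $W=(s'!)^{j}$ with $s'$ large. Since $\sum1/\N\q$ diverges, fewer than a proportion $\varepsilon/2$ of the classes are prime to all $\q\mid W$ with $\N\q\ge C_2/\delta$. For large $j$, fewer than a proportion $\varepsilon/2$ have $v_\q(z)\ge v_\q(W)$ for some $\q\mid W$. Let $\mathcal C$ consist of the remaining classes.

Finally, let $H$ be the largest multiple of $W$ with $H^{8d}\le Q$. Then $h=\log H$ is nonstandard, and $\|\gamma\|\ll H^8$. Put $Y=\ell dhZ$.

\medskip
\noindent{\bf The holes.} Let $\mathcal I$ be the set of tuples $(x,y,\fa,j,i)$ with $j\in[\ell]$, $i\in[w(\q)]$ and
\[
(0,0)\ne(x,y)\in\Lambda_{\fa,j}\cap\bigl(B((1+\varepsilon)A)\times B(H)\bigr).
\]
Fix $(x,y)$ and $\q$, and put $\kappa=v_\q(f(x,y))$. Modulo $\q^{\kappa+1}$ we have $f(x,y)\equiv\prod_j(x-r_{\q^{\kappa+1},j}\,y)$, so the valuations of the factors add up to $\kappa$. Hence there are exactly $\kappa$ pairs $(k,j)$ with $k\ge1$ and $(x,y)\in\Lambda_{\q^k,j}$.

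So the tuples over $(x,y)$ are enumerated, uniformly, by an interval of length
\[
\sum_\q v_\q(f(x,y))\,w(\q)\le\log\N f(x,y),
\]
where we used (\ref{norm}). Since $8+\ell\le5\ell$, we have $\N f(x,y)\ll H^{5\ell d}$. As $h$ is nonstandard, the length is at most $5(1+\varepsilon)\ell dh$. Thus
\begin{equation}\label{holes}
|\mathcal I|\le5(1+\varepsilon)^{d+1}Y.
\end{equation}

\noindent{\bf The pigeons.} Let $\Omega'$ consist of the $(a,y)\in\Omega$ such that $y\ne0$ and the residue of $a$ is in $\mathcal C$. Since $W$ divides $A$, and $H$ is nonstandard, a direct enumeration gives $|\Omega'|\ge(1-\varepsilon)Z$. For $\nu=5,6$ let $\mathcal J_\nu$ be the set of tuples $(a,y,\fa,j,i)$ with
\[
(a,y)\in\Omega',\quad\q\nmid W,\quad\lambda_\nu(a,y)\in\fa,\quad j\in[\ell],\quad i\in[w(\q)].
\]
Fix $(a,y)\in\Omega'$ and put $z=\lambda_\nu(a,y)$. Then $z\equiv a\bmod W$. By ii) and (\ref{lambda}),
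\begin{equation}\label{part}
H^{\nu d}\ll\prod_{\q\nmid W}\N\q^{v_\q(z)}\le\delta H^{\nu d}<Q.
\end{equation}
So every prime in this product has norm less than $Q$. By i) we have $\N\q<2^{w(\q)+1}$ and $w(\q)+1\le(1+\varepsilon)w(\q)$. Hence, for a standard $C$,
\[
\sum_{\q\nmid W}v_\q(z)\,w(\q)\ge\frac{\nu dh-C}{1+\varepsilon}\ge(1-\varepsilon)\nu dh .
\]
The sum on the left enumerates the pairs $(\fa,i)$ over $(a,y)$. Thus
\begin{equation}\label{pigeons}
|\mathcal J_\nu|\ge\nu(1-\varepsilon)^2Y.
\end{equation}

\noindent{\bf The injection.} Call a tuple {\it small} if $\N\fa\le\delta A^d$, and {\it large} otherwise. By (\ref{part}), every tuple in $\mathcal J_5$ is small, and every tuple in $\mathcal J_6$ has $\N\fa\le\delta(AH)^d$. The maps below leave $(\fa,j,i)$ unchanged.

\medskip
\noindent{\bf Case 1.} Small tuples. Given a small $(a,y,\fa,j,i)\in\mathcal J_\nu$, let $\rho$ be the least element with $\|\rho\|\le\varepsilon A$ in the class of $r_{\fa,j}y-a$ modulo $\fa$. Then $(a+\rho,y,\fa,j,i)\in\mathcal I$.

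The condition $\lambda_\nu(a,y)\in\fa$ determines $a$ modulo $\fa$ from $y$. So $\rho$ depends only on $\nu$, $y$, $\fa$ and $j$, and the map is injective. Hence
\[
\mathcal J_5\preceq\mathcal I^{\rm small}\qquad\text{and}\qquad\mathcal J_6^{\rm small}\preceq\mathcal I^{\rm small}.
\]

\noindent{\bf Case 2.} Large tuples. Fix $(\fa,j,i)$ occurring in a large tuple of $\mathcal J_6$. Put $X=(AH)^d/\N\fa$, so that $X\ge1/\delta$. Let $t$ be the least value of $\|g\|$ for $0\ne g\in\fa$. The map $z\mapsto(\lfloor z_1/t\rfloor,\dots,\lfloor z_d/t\rfloor)$ is injective on $\fa$. We have $t\asymp\N\fa^{1/d}$ and $\|\lambda_6\|\ll AH$, and $\lambda_6$ is injective. So
\[
|\{(a,y)\in\Omega:\lambda_6(a,y)\in\fa\}|\le C_3X,
\]
where $C_3$ depends only on $F$ and the basis. On the other hand $c_{2d}X\ge1$, so Lemma \ref{hermite} gives
\[
|(\Lambda_{\fa,j}\cap\Omega)\setminus\{(0,0)\}|\ge c_{2d}X/2 .
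\]
Both injections are uniform in $\fa$ and $j$. We set $K=\lceil2C_3/c_{2d}\rceil$, which is independent of $\varepsilon$, $\delta$ and $W$, as required. Then
\[
\mathcal J_6^{\rm large}\preceq[K]\times\mathcal I^{\rm large}.
\]

Combining the two cases, we get
\[
([K-1]\times\mathcal J_5)\sqcup\mathcal J_6\preceq[K]\times\mathcal I .
\]
By (\ref{pigeons}) the left side has size at least $(5K+1)(1-\varepsilon)^2Y$. By (\ref{holes}) the right side has size at most $5K(1+\varepsilon)^{d+1}Y$. In view of (\ref{eps}), this contradicts Lemma \ref{wphp}.
\end{pf}

\section{Power residue symbols}

\subsection{Local symbols}\label{local}
Let $n\ge2$ be standard. For each standard place $v$ of $F$ we extend the natural map on $F^\times$ to a homomorphism
\[
\iota_v:F_\M^\times\longrightarrow F_v^\times/F_v^{\times n}.
\]
At a complex place it is trivial, and at a real place it is given by the sign.

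Let $v=\p$ lie over the standard prime $p$. Reduction modulo the standard powers of $\p$ gives a ring homomorphism $R_\p[1/p]\to F_v$. It is nonzero on the elements of standard valuation. Each $x\in F_\M^\times$ can be written as $p^{nj}x'$ with $j\in\M$ and $0\le v_\p(x')<nv_\p(p)$. Let $\iota_v(x)$ be the class of the image of $x'$. This class depends only on $x'$ modulo a fixed standard power of $\p$, so $\iota_v$ is definable.

For the rest of this section assume that $\mu_n\subseteq F$, and that $S$ contains the primes dividing $n$. Using the classical Hilbert symbols of order $n$, put
\[
(a,b)_v=(\iota_va,\iota_vb)_v,\qquad\langle a,b\rangle=\prod_{v\in S}(a,b)_v .
\]
By a {\it symbol} we mean a bimultiplicative map which is trivial on all pairs $(a,-a)$ and $(a,1-a)$. A symbol is skew-symmetric, and it has the same value at $(a,a)$ as at $(-1,a)$.

Each $(\ ,\ )_v$ is a symbol on $F_\M^\times$. Only the pairs $(a,1-a)$ at finite $v$ need comment. If $a$ and $1-a$ have standard valuations, the classical identity applies. If one of them has positive nonstandard valuation, $\iota_v$ sends the other to $1$. If $a$ has negative nonstandard valuation, then $\iota_v(1-a)=\iota_v(-a)$.

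Now let $\p\notin S$ be any prime, lying over $p$. Write $a=p^\alpha a'$ and $b=p^\beta b'$, where $a'$ and $b'$ are units at $\p$. The tame symbol is
\[
\partial_\p(a,b)=(-1)^{\alpha\beta}(a')^{\beta}(b')^{-\alpha}\ \in\ k_\p^\times/k_\p^{\times n},
\]
with exponents read modulo $n$. It is a symbol by the usual computation, and it is definable uniformly in $\p$. We normalize the classical Hilbert symbols so that, for standard $\p\notin S$, the value $(a,b)_\p$ is the $n$th power residue symbol of $\partial_\p(a,b)$.

\subsection{Hilbert's law}
At a nonstandard prime we cannot define the power residue symbol by Euler's criterion. We let the product formula define it.

\begin{thm}\label{hilbert}
There is a unique definable family of homomorphisms $\chi_\p:k_\p^\times\to\mu_n$, for $\p\notin S$, such that
\begin{equation}\label{product}
\langle a,b\rangle\prod_{\p\notin S}\chi_\p(\partial_\p(a,b))=1\qquad\text{for all }a,b\in F_\M^\times.
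\end{equation}
Each $\chi_\p$ is onto, with kernel $k_\p^{\times n}$. For standard $\p$ it is the classical power residue symbol.
\end{thm}

\begin{pf}
If $n'$ divides $n$, the Hilbert symbol of order $n'$ is the $(n/n')$th power of that of order $n$. So we may treat the primary parts of $\mu_n$ separately, and assume that $n$ is a power of a prime $\ell$.

Order the primes outside $S$ by norm, and then by code. Write $\prec$ for this order. Every nonempty definable set of such primes has a $\prec$-least element.

\medskip
\noindent{\bf Step 1.} {\it Definition of the $\chi_\p$.}
Let $\p\notin S$, and let $\mathcal P$ be the set of $\q\notin S$ with $\N\q\le\N\p^{2/3}$. The elements $a,b$ in Lemma \ref{small}.3 have norms $\ll\N\p^{1/2}$. As $s$ is large, they lie in $U_{\mathcal P}$. So $U_{\mathcal P}\to k_\p^\times$ is onto.

By Lemmas \ref{cyclic} and \ref{gen}, some element $t_\p$ of $E_0\cup\{g_\q:\q\in\mathcal P\}$ is not an $\ell$th power modulo $\p$. Choose it definably. For the pair $(t_\p,g_\p)$, formula (\ref{product}) says that
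\begin{equation}\label{rec}
\chi_\p(t_\p)=
\begin{cases}
\langle t_\p,g_\p\rangle^{-1}&\text{if }t_\p\in E_0,\\
\langle t_\p,g_\p\rangle^{-1}\chi_\q(g_\p)&\text{if }t_\p=g_\q.
\end{cases}
\end{equation}
By Lemma \ref{cyclic}, any prescribed value at $t_\p$ determines exactly one homomorphism $k_\p^\times\to\mu_n$, and does so definably. We take (\ref{rec}) as a recursive definition.

A computation for $\p$ is a single chain of primes $\q$, each listed with the value $\chi_\q(t_\q)$. At each step the norm drops to at most its $2/3$ power. By fact b), appending the entry for $\p$ multiplies the code by at most $\N\p^{C}$, with $C$ standard. Since $(\N\p^{2/3})^{3C}\N\p^C=\N\p^{3C}$, bounded induction shows that each $\p$ has a computation with code at most $\N\p^{3C}$. It also shows that the result is unique. So the family $(\chi_\p)$ is definable.

Any definable family satisfying (\ref{product}) satisfies (\ref{rec}), so it is equal to this one. The classical symbols satisfy (\ref{rec}) by the classical reciprocity law, so they agree with $\chi_\p$ at standard primes.

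\medskip
\noindent{\bf Step 2.} {\it The product formula.}
Let $\Phi(a,b)$ be the left side of (\ref{product}). It is a definable symbol, and it is trivial on $F^\times\times F^\times$. We show that for every $\p\notin S$
\begin{equation}\label{good}
\Phi(u,g_\p)=1\qquad\text{for all }u\in E_0\cup\{g_\q:\q\prec\p\}.
\end{equation}
This suffices. Indeed, skew-symmetry and $\Phi(g_\p,g_\p)=\Phi(-1,g_\p)$ then show that $\Phi$ is trivial on all pairs of generators, and Lemma \ref{gen} applies in each variable in turn.

Condition (\ref{good}) is definable. Suppose that $\p$ is least where it fails. Then $Q=\N\p$ is nonstandard. Put $\pi=g_\p$ and $U=U_{\{\q:\q\prec\p\}}$. By the argument just given, $\Phi$ is trivial on $U\times U$. Consider the homomorphism $\varphi(u)=\Phi(u,\pi)$ on $U$.

We claim that $\varphi(x)=\varphi(y)$ whenever
\[
x,y\in U\cap R,\qquad x\equiv y\bmod\p,\qquad\|x\|,\|y\|\ll Q^{3/(2d)}.
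\]
We may assume $x\ne y$. Then $\N(x-y)\ll Q^{3/2}$. By (\ref{norm}), $v_\p(x-y)=1$, and the other prime factors of $x-y$ have norm less than $Q$. So $1-x/y=\pi z$ with $z\in U$. Hence $1=\Phi(x/y,\pi z)=\varphi(x/y)$, as claimed.

Call $a\in R\setminus\{0\}$ {\it short} if $\|a\|\ll Q^{1/(2d)}$. Short elements lie in $U$, and by Lemma \ref{small} every element of $k_\p^\times$ is a quotient of two of them. For short $a$ and $b$ put
\[
\psi(a/b\bmod\p)=\varphi(a)/\varphi(b).
\]
The claim, applied to products of two short elements, shows that $\psi$ is well defined. Applied to products of three, it shows that $\psi:k_\p^\times\to\mu_n$ is a homomorphism.

Let $u$ be as in (\ref{good}), so that $\|u\|\ll Q^{1/d}$. Write $ub\equiv a\bmod\p$ with $a$ and $b$ short. The claim gives $\varphi(u)=\psi(u\bmod\p)$. In particular $\psi(t_\p)=\Phi(t_\p,\pi)$, and this is $1$ by (\ref{rec}). So $\psi$ is trivial, by Lemma \ref{cyclic}. Hence $\varphi(u)=1$ for every such $u$, contrary to the choice of $\p$.

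\medskip
\noindent{\bf Step 3.} {\it Surjectivity.}
Suppose that $\p$ is least such that $\chi_\p$ is not onto. Again $Q=\N\p$ is nonstandard. Put $m=n/\ell$, so that $\chi_\p^m$ is trivial. Applying (\ref{product}) to $(u,g_\p)$ gives
\[
\langle u,g_\p\rangle^m=1\qquad\text{for all }u\in E.
\]
The pairing $\langle\ ,\ \rangle^m$ comes from the nondegenerate Hilbert pairing on the standard finite group $V_S=\prod_{v\in S}F_v^\times/F_v^{\times\ell}$.

It is classical that the image of $E$ in $V_S$ is its own orthogonal complement. We recall why. The image is isotropic by reciprocity, and $V_S$ and $E/E^\ell$ have orders $\ell^{2|S|}$ and $\ell^{|S|}$. The map $E/E^\ell\to V_S$ is injective, because an element of its kernel gives an unramified abelian extension of $F$ split at $S$, and $\OO_S$ is principal.

So there is $u\in E$ such that $\gamma=ug_\p$ has trivial image in $V_S$. After multiplying $u$ by an $\ell$th power we may assume $u\in\OO$. Then $\gamma\in R$ and $\|\gamma\|\ll Q^{1/d}$. For each $\q\prec\p$ we have
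\[
1=\Phi(g_\q,\gamma)^m=\langle g_\q,\gamma\rangle^m\,\chi_\p(g_\q)^m\,\chi_\q(\gamma)^{-m}=\chi_\q(\gamma)^{-m}.
\]
By the choice of $\p$ and Lemma \ref{cyclic}, $\chi_\q$ induces an isomorphism $k_\q^\times/k_\q^{\times n}\to\mu_n$. So $\gamma$ is a nonzero $\ell$th power in $k_\q$. By Theorem \ref{gauss}, $\gamma$ is an $\ell$th power in $F_\M$. This is impossible, since $v_\p(\gamma)=1$.

Thus every $\chi_\p$ is onto, and Lemma \ref{cyclic} gives its kernel.
\end{pf}

\noindent{\bf Remark 1.} By uniqueness, the $\chi_\p$ do not change when $S$ is enlarged. The formula defining them does not depend on $\M$. So for each $F$ and $n$ the product formula, and the description of the kernels, are theorems of $T$.

\medskip
\noindent{\bf Remark 2.} Let $a,b\in R$ be nonzero, prime to each other and prime to $n$. Put $\left(\frac ab\right)=\prod_{\p\mid b}\chi_\p(a)^{v_\p(b)}$, using the classical symbols for $\p\in S$. Then (\ref{product}) takes the familiar form
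\[
\left(\frac ab\right)\left(\frac ba\right)^{-1}=\prod_{v\mid n\infty}(b,a)_v .
\]
The right side is computed in standard local fields. So the cubic, biquadratic and Eisenstein laws hold in $\M$ with their usual statements.

\begin{cor}\label{qr}
Define the Legendre symbol by solvability of the quadratic congruence. Then $T$, and hence $I\Delta_0+\Omega_1$, proves that for all distinct odd primes $p$ and $q$
\[
\left(\frac pq\right)\left(\frac qp\right)=(-1)^{\frac{p-1}2\cdot\frac{q-1}2},\qquad
\left(\frac{-1}p\right)=(-1)^{\frac{p-1}2},\qquad
\left(\frac2p\right)=(-1)^{\frac{p^2-1}8}.
\]
It also proves that every prime $p\equiv1\pmod4$ is a sum of two squares.
\end{cor}
\begin{pf}
Take $F=\mathbb Q$ and $n=2$. The kernel of $\chi_p$ is the group of squares, so $\chi_p$ is the Legendre symbol. Apply (\ref{product}) to $(p,q)$, $(-1,p)$ and $(2,p)$. The real symbols are trivial, and the three signs displayed are the classical values of the $2$-adic symbols.

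If $p\equiv1\pmod4$, take $r$ with $r^2\equiv-1\pmod p$. On the lattice $x\equiv ry\pmod p$, the number $x^2+y^2$ is divisible by $p$. By the proof of Lemma \ref{hermite}, its least nonzero value there is at most $2p/\sqrt3$. So that value is $p$.
\end{pf}

\section{Frobenius elements and elementary invariants}

\subsection{Artin's law}
We no longer assume that $F$ contains roots of unity. Let $L/F$ be an abelian extension of standard number fields, with group $G$ of exponent dividing $n$. Let $S$ contain the primes ramified in $L$. We have $G=\mathrm{Gal}(L_\M/F_\M)$. For $\p\notin S$ let $D_\p\subseteq G$ be the decomposition group of $v_\p$. It is the Galois group of the residue field extension at $\p$.

Let $\theta_v:F_v^\times\to G$ be the classical local reciprocity maps. We normalize them so that a uniformizer at an unramified prime goes to the Frobenius element. Using the maps $\iota_v$ of Section \ref{local}, put
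\[
\theta(x)=\prod_{v\in S}\theta_v(\iota_vx)\qquad(x\in F_\M^\times).
\]

\begin{thm}\label{artin}
There is a unique definable family of elements $\Fr_\p\in G$, for $\p\notin S$, such that
\begin{equation}\label{artinformula}
\theta(x)\prod_{\p\notin S}\Fr_\p^{\,v_\p(x)}=1\qquad\text{for all }x\in F_\M^\times .
\end{equation}
For standard $\p$ it is the classical Frobenius element. For every $\p\notin S$, the element $\Fr_\p$ generates $D_\p$.
\end{thm}
\begin{pf}
We have to put $\Fr_\p=\theta(g_\p)^{-1}$. By the classical law, $\theta$ is trivial on $E$, and $\Fr_\p$ is the Frobenius element when $\p$ is standard. Lemma \ref{gen} now gives (\ref{artinformula}). By uniqueness, $\Fr_\p$ does not change when $S$ is enlarged. It remains to prove the last assertion for nonstandard $\p$.

Let $F'/F$ be a finite extension, and let $L'/F'$ be a finite abelian extension with $L\subseteq L'$. Let $\p'$ be a prime of $F'_\M$ over $\p$, with residue degree $f$ over $\p$. We first show that
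\begin{equation}\label{funct}
\Fr_{\p'}|_L=\Fr_\p^{\,f}.
\end{equation}
Use the same bound $s$ for $F$ and $F'$, and let $x$ be the norm of $g_{\p'}$ down to $F_\M$. Then $v_\p(x)=f$, and $x$ has no other prime factor outside $S$. So $\theta(x)=\Fr_\p^{-f}$.

At each finite place $w$ over $S$, the valuation of $g_{\p'}$ is standard. So $\iota_w(g_{\p'})$ is the class of its image under the ring homomorphism induced by $\M\to\mathbb Z_q$, where $q$ is the rational prime below $w$. This base change commutes with norms. Signs at the real places are also compatible with norms. The classical formula $\theta_w(y)|_L=\theta_v(N_{F'_w/F_v}y)$ therefore gives $\theta(x)=\Fr_{\p'}^{-1}|_L$. This proves (\ref{funct}).

Now take $L'=L$, and let $F'$ be the fixed field of $D_\p$. Then $f=1$, so $\Fr_\p=\Fr_{\p'}\in D_\p$. Suppose that $\Fr_\p$ does not generate $D_\p$. Then it lies in a subgroup of $D_\p$ of prime index $\ell$. Let $L_1$ be the fixed field of that subgroup. In $L_1/F'$ the prime $\p'$ has residue degree $\ell$, and by (\ref{funct}) it has trivial Frobenius element.

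Put $F''=F'(\mu_\ell)$, whose degree over $F'$ is less than $\ell$. Write $L_1F''=F''(u^{1/\ell})$ with $u\in F''$, and choose $\p''$ over $\p'$. By (\ref{funct}), the Frobenius element of $\p''$ in $L_1F''/F''$ is trivial.

Work over $F''$, with $s$ so large that $u$ is an $S$-unit. By the definition of the classical Hilbert symbols of order $\ell$, the automorphism $\theta(x)$ multiplies $u^{1/\ell}$ by $\langle u,x\rangle$. So $\langle u,g_{\p''}\rangle=1$. By Theorem \ref{hilbert}, $\chi_{\p''}(u)=1$, and $u$ is a nonzero $\ell$th power in $k_{\p''}$. Thus $\p''$ splits completely in $L_1F''$. A prime of $(L_1F'')_\M$ over $\p''$ then has residue degree less than $\ell$ over $\p'$. This is impossible, because $\p'$ already has residue degree $\ell$ in $L_1$.
\end{pf}

\begin{cor}\label{cyclo}
Let $m$ be a standard positive integer, and let $p\nmid m$ be a prime of $\M$. Each irreducible factor of the $m$th cyclotomic polynomial over $\M/p\M$ has degree equal to the order of $p$ modulo $m$. For any power $p^k\in\M$ with $k\ge1$, this polynomial has a root in $\M/p^k\M$ if and only if $p\equiv1\pmod m$.
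\end{cor}
\begin{pf}
We may assume that $p$ is nonstandard. Take $L/F=\mathbb Q(\mu_m)/\mathbb Q$. For $u\in\mathbb Z_q^\times$, the automorphism $\theta_q(u)$ acts by $u^{-1}$ on the $q$-primary part of $\mu_m$, and trivially on the other parts. So $\Fr_p=\theta(p)^{-1}$ acts on $\mu_m$ by the residue of $p$ modulo $m$. Now use Theorem \ref{artin} and Hensel's lemma.
\end{pf}

Zilber's question, which motivated \cite{DM}, concerns moduli congruent to $1$ modulo every standard integer. In any model of $T$, the primes of this kind are exactly those for which $\M/p\M$ contains $\mathbb Q^{ab}$.

\subsection{The invariants of $\M/p\M$}
By a {\it splitting condition} on $p$ we mean a finite Boolean combination of conditions ``$P$ has a root modulo $p$'' and ``$p\equiv a\pmod m$''. Here $P\in\mathbb Z[X]$, and $a$ and $m>0$ are standard.

\begin{cor}\label{complete}
If a splitting condition holds for all standard primes, then $T$ proves that it holds for all primes.
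\end{cor}
\begin{pf}
Let $L$ be a Galois number field containing the roots of the nonzero polynomials involved, and containing $\mu_m$ for a common modulus $m$. Let $p$ be a nonstandard prime of $\M$. Choose a prime $\mathfrak P$ of $L_\M$ over $p$, with decomposition group $D\subseteq\mathrm{Gal}(L/\mathbb Q)$.

Let $B$ be an abelian subgroup of $D$, and let $\p$ be the prime of $(L^B)_\M$ below $\mathfrak P$. By Theorem \ref{artin} for $L/L^B$, the element $\Fr_\p$ generates $B$. Suppose that $\tau\in D$ normalizes $B$. Then $\tau\p=\p$, and $\theta(\tau x)=\tau\theta(x)\tau^{-1}$ by transport of structure. Applying (\ref{artinformula}) to $g_\p$ and $\tau g_\p$, we see that $\tau$ commutes with $\Fr_\p$. So the normalizer in $D$ of each abelian subgroup is its centralizer. By a theorem of Zassenhaus \cite{Zas}, a finite group with this property is abelian.

We can therefore take $B=D$, and we get a generator $\phi$ of $D$. By (\ref{funct}) and the proof of Corollary \ref{cyclo}, $\phi$ acts on $\mu_m$ by the residue of $p$. By Chebotarev's theorem there are arbitrarily large standard primes $p'$ having $\phi$ as a Frobenius element. Then $p'\equiv p\pmod m$. For both $p$ and $p'$, one of the given polynomials has a root in the residue field exactly when $\phi$ fixes one of its roots in $L$. The condition holds for $p'$, so it holds for $p$.
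\end{pf}

By compactness, the invariants $Sol_n$ with integer arguments used in \cite{DM}, taken together with the Presburger type of $p$, have the same possible values in models of $T$ as in models of true arithmetic.

\medskip
\noindent{\bf Concluding remarks.} The weak pigeonhole principle was used twice, in Lemma \ref{cyclic} and in Theorem \ref{gauss}. We do not know whether $I\Delta_0$ alone proves quadratic reciprocity. We have also not shown that $\Fr_\p$ is induced by $x\mapsto x^{\N\p}$, and our results leave open whether $I\Delta_0+\Omega_1$ proves Fermat's little theorem or Euler's criterion.

\begin{thebibliography}{99}

\bibitem{Ajt} M. Ajtai, Parity and the pigeonhole principle, in {\it Feasible Mathematics}, Birkh\"auser, 1990, 1--24.

\bibitem{BT} H. Bass and J. Tate, The Milnor ring of a global field, in {\it Algebraic K-theory II}, Lecture Notes in Math. 342, Springer, 1973.

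\bibitem{BD} A. Berarducci and P. D'Aquino, $\Delta_0$-complexity of the relation $y=\prod_{i\le n}F(i)$, {\it Ann. Pure Appl. Logic} 75 (1995), 49--56.

\bibitem{BI} A. Berarducci and B. Intrigila, Combinatorial principles in elementary number theory, {\it Ann. Pure Appl. Logic} 55 (1991), 35--50.

\bibitem{BoD} M. Bovenzi and P. D'Aquino, A theorem of Legendre in $I\Delta_0+\Omega_1$, arXiv:1405.4367.

\bibitem{Cor} Ch. Cornaros, On Grzegorczyk induction, {\it Ann. Pure Appl. Logic} 74 (1995), 1--21.

\bibitem{DMfields} P. D'Aquino and A. Macintyre, Non-standard finite fields over $I\Delta_0+\Omega_1$, {\it Israel J. Math.} 117 (2000), 311--333.

\bibitem{DMforms} P. D'Aquino and A. Macintyre, Quadratic forms in models of $I\Delta_0+\Omega_1$, I, {\it Ann. Pure Appl. Logic} 148 (2007), 31--48; II: Local equivalence, ibid. 162 (2011), 447--456.

\bibitem{DM} P. D'Aquino and A. Macintyre, The model theory of residue rings of models of Peano Arithmetic: The prime power case, arXiv preprint, 2021.

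\bibitem{Gauss} C. F. Gauss, {\it Disquisitiones Arithmeticae}, Leipzig, 1801.

\bibitem{HP} P. H\'ajek and P. Pudl\'ak, {\it Metamathematics of First-Order Arithmetic}, Springer, 1993.

\bibitem{Jer} E. Je\v r\'abek, Abelian groups and quadratic residues in weak arithmetic, {\it Math. Log. Quart.} 56 (2010), 262--278.

\bibitem{Mac} A. Macintyre, Residue fields of models of P, in {\it Logic, Methodology and Philosophy of Science VI}, North-Holland, 1982, 193--206.

\bibitem{Mil} J. Milnor, {\it Introduction to Algebraic K-theory}, Princeton University Press, 1971.

\bibitem{Neu} J. Neukirch, {\it Algebraic Number Theory}, Springer, 1999.

\bibitem{PWW} J. Paris, A. Wilkie and A. Woods, Provability of the pigeonhole principle and the existence of infinitely many primes, {\it J. Symbolic Logic} 53 (1988), 1235--1244.

\bibitem{VV} J. Vaaler and J. F. Voloch, The least nonsplit prime in Galois extensions of $\mathbb Q$, {\it J. Number Theory} 85 (2000), 320--335.

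\bibitem{Zas} H. Zassenhaus, A group-theoretic proof of a theorem of Maclagan-Wedderburn, {\it Proc. Glasgow Math. Assoc.} 1 (1952), 53--63.

\end{thebibliography}

\end{document}
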